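\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\p}{\mathfrak{p}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Lacunary Birch--Magyar maximal functions]{A short proof of bounds for lacunary Birch--Magyar maximal functions}
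\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cook and Hughes on lacunary maximal functions over the level sets of an integral form in many variables. Earlier proofs rest on an estimate near $\ell^1$ for sums of major arcs. We avoid that estimate by working modulo $N!$. The small scales are simply counted, and the large scales reduce to a positive maximal operator on a finite group, which is bounded one prime at a time.

Two further sections, not needed for this proof, enlarge the range of exponents and give new counterexamples. For spheres in $\Z^n$, $n\ge5$, they show that all lacunary maximal functions are bounded on $\ell^p$ exactly when $p>\frac{n-1}{n-2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For $n\ge5$, $\la\in\N$ and a function $f$ on $\Z^n$, let $S_\la f(y)$ be the mean of $f(y-x)$ over the lattice points $x$ with $|x|^2=\la$. Magyar, Stein and Wainger \cite{MSW} found the range of boundedness for the full maximal function.

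\begin{thma}
The operator $f\mapsto\sup_{\la\in\N}|S_\la f|$ is bounded on $\ell^p(\Z^n)$ exactly when $p>\frac n{n-2}$.
\end{thma}

One expects more when $\la$ is confined to a \emph{lacunary} sequence $\LL=(\la_l)$, meaning that $\inf_l\la_{l+1}/\la_l>1$. On $\R^n$ every $p>1$ is then admissible \cite{Calderon,CW}. On $\Z^n$ congruences get in the way: Zienkiewicz found lacunary sequences for which boundedness fails when $p<\frac n{n-1}$ (see \cite{CH}). After work of Hughes \cite{Hughes} and Cook \cite{Cook} on special sequences, Kesler, Lacey and Mena \cite{KLM} proved boundedness for every lacunary sequence when $p>\frac{n-2}{n-3}$. Cook and Hughes \cite{CH} extended this to the hypersurfaces of Birch \cite{Birch} and Magyar \cite{Magyar}. Our purpose is to give a simpler proof of their theorem.

\subsection{The main results}

Let $Q$ be an integral form of degree $k>1$ in $n$ variables, and let $\mathcal B(Q)$ be the codimension of $\{\nabla Q=0\}$ in $\mathbb C^n$. Fix $\psi\in C_c^\infty(\R^n)$ with $0\le\psi\le1$. The form is \emph{$\psi$-regular} if
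\[
\kappa:=\frac{\mathcal B(Q)}{(k-1)2^{k-1}}>2
\]
and $Q=1$ has a nonsingular real solution at which $\psi\ne0$. Put
\[
r(\la)=\sum_{Q(x)=\la}\psi(x/\la^{1/k}),\qquad
A_\la f(y)=\frac1{r(\la)}\sum_{Q(x)=\la}\psi(x/\la^{1/k})f(y-x).
\]
A sequence of \emph{regular values} is an infinite arithmetic progression $\Gamma\subseteq\N$ on which $r(\la)\gtrsim\la^{n/k-1}$. For $\LL\subseteq\Gamma$ write $A_{\LL,*}f=\sup_{\la\in\LL}|A_\la f|$. Finally, let $\alpha_Q$ be the supremum of those $\beta$ for which the Weyl sums
\[
F_q(a,\bfa)=q^{-n}\sum_{x\in Z_q^n}e\Big(\frac{aQ(x)+\bfa\cdot x}q\Big)
\]
are $O(q^{-\beta})$ uniformly in $a\in U_q$ and $\bfa\in Z_q^n$. It is known that $\alpha_Q\ge\kappa>2$; see \cite[Lemma 5.4]{Birch} and \cite[Corollary 2]{Magyar}.

\begin{thm}[Cook--Hughes]\label{main}
Suppose that $Q$ is $\psi$-regular with regular values $\Gamma$, and that $\LL\subseteq\Gamma$ is lacunary. Then $A_{\LL,*}$ is bounded on $\ell^p(\Z^n)$ for every $p>\frac{2\alpha_Q-2}{2\alpha_Q-3}$.
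\end{thm}

No condition on the dimension is needed beyond $\psi$-regularity.

The proofs in \cite{CH} and \cite{KLM} both start from an asymptotic formula for the multiplier of $A_\la$ and from the $\ell^2$ maximal bounds for its terms in \cite{MSW,Magyar}. Their central step is a bound $N^{1+\eps}$, near $\ell^1$, for the major arcs with denominators up to $N$. For this, \cite{CH} uses M\"obius inversion, a vanishing lemma for Weyl sums, and a Euclidean maximal function with an extra supremum over translates. The argument of \cite{KLM}, which is for spheres, uses high moments of Ramanujan sums.

We use none of these. Our factor $N^{1+\eps}$ is just the number of elements of $\LL$ below a power of $N!$. The new ingredient is Proposition~\ref{local}, a maximal inequality modulo $W$ which is uniform in $W$ and comes from the Chinese remainder theorem and Young's inequality. Apart from interpolation and the Hardy--Littlewood theorem, we quote only Birch's Weyl inequality, the bound $\alpha_Q>2$, and two classical Euclidean facts stated in Section~\ref{sec:euclid}. The proof occupies Sections~\ref{sec:reduction}--\ref{sec:euclid}.

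Proposition~\ref{local} holds in a larger range than Theorem~\ref{main} requires. One more lemma therefore gives a stronger result, which we pair with a counterexample.

\begin{thm}\label{wider}
In Theorem~\ref{main} one may take any $p>\frac{2\alpha_Q-1}{2\alpha_Q-2}$.
\end{thm}

\begin{thm}\label{lower}
Suppose that $Q$ is $\psi$-regular with regular values $\Gamma$. There is a lacunary sequence $\LL\subseteq\Gamma$ such that $A_{\LL,*}$ is unbounded on $\ell^p(\Z^n)$ for all $1\le p\le\frac{n-1}{n-2}$.
\end{thm}

Here is what these statements give in the standard cases.
\begin{itemize}
\item \textbf{Spheres}: Here $\alpha_Q=n/2$, so Theorem~\ref{main} is the result of \cite{KLM}, and Theorems~\ref{wider} and~\ref{lower} meet at $\frac{n-1}{n-2}$. This settles the range $\frac n{n-1}\le p\le\frac{n-2}{n-3}$, recorded as open in \cite{BSS}. The exponent $\frac n{n-1}$ predicted in \cite[Conjecture 2]{CH} and \cite[Remark 1]{HughesConj} is too small.
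\item \textbf{General regular forms}: Since $\alpha_Q\ge\kappa$, Theorem~\ref{wider} applies whenever $p>\frac{2\kappa-1}{2\kappa-2}$. In general a gap with Theorem~\ref{lower} remains.
\end{itemize}

\begin{rem}
Several of our devices are borrowed. Splitting the operator according to a parameter $N$ and testing on indicator functions is the scheme of \cite{KLM}, which follows \cite{Bourgain85,Ionescu}. The product form of the major arc kernels appears in \cite{Ionescu,Hughes,KLM}. Factorial moduli go back to Bourgain \cite{Bourgain89}. They are used in \cite{Cook,KLM} for sequences with $\la\equiv0\pmod{N!}$, where no supremum over residues arises; see also \cite{LMNW} for $p=2$. Proposition~\ref{transfer} is a physical-space variant of the sampling principle of \cite{MSW}.
\end{rem}

\subsection{Notation}

\begin{itemize}
\item $e(t)=e^{2\pi it}$, $\T=\R/\Z$, $Z_q=\Z/q\Z$, and $U_q$ is the group of units of $Z_q$, with $U_1=\{0\}$. The letter $\p$ denotes a prime, and $p'=p/(p-1)$.
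\item $\beta$ is always a number with $2<\beta<\alpha_Q$. Implied constants may depend on $Q,\psi,\Gamma,\LL,p,\beta,\eps$, but never on a scale or a modulus.
\item $\widehat f(\xi)=\sum_xf(x)e(x\cdot\xi)$ is the Fourier transform on $\Z^n$, and $\widetilde\mu$ is the one on $\R^n$. Convolution on either group is written $*$.
\item A function on $\Z^n$ is \emph{$W$-periodic} if it is a function on $Z_W^n$. For periodic functions, $\E$ is the mean over a period, $\|g\|_p=(\E|g|^p)^{1/p}$, and $h\star g(x)=\E_y\,h(x-y)g(y)$. None of these depends on the choice of a common period.
\end{itemize}

\section{Reduction to a single modulus}\label{sec:reduction}

The argument has three steps.
\begin{enumerate}
\item Up to a small error, write the kernel of $A_\la$ as a smooth function times a periodic function.
\item Bound the maximal function of the periodic factors on $Z_W^n$, uniformly in $W$.
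\item Transfer that bound to $\Z^n$ at all scales above a fixed power of $W$.
\end{enumerate}

Fix $Q$, $\psi$ and $\LL$, and write $A_*=A_{\LL,*}$. The averages involve only the values of $\psi$ on $\{Q=1\}$, so we may assume that $\frac12\le Q\le2$ on the support of $\psi$. To each $\la$ we attach the parameters
\[
R=\la^{1/k},\qquad X=R^{1/(n+5)},
\]
and we set $\LL_W=\{\la\in\LL:X\ge W\}$. For $f\ge0$ and $\la\in\LL$ we have $A_\la f\lesssim\omega_\la*f$, where
\[
\omega_\la(x)=\la R^{-n}\psi(x/R)\1_{Q(x)=\la}.
\]
Choose a smooth $\zeta$ with $\1_{[-1,1]}\le\zeta\le\1_{[-2,2]}$, and let $\phi(u)=\int\zeta(t)e(tu)\,dt$. The smooth factor is
\[
s_\la(x)=R^{-n}\psi(x/R)\,X\phi\big(X(Q(x/R)-1)\big),\qquad x\in\R^n.
\]
It satisfies
\begin{equation}\label{smooth}
s_\la(x)=0\ \text{ unless }|x|\lesssim R,\qquad |\nabla s_\la|\lesssim X^2R^{-n-1}.
\end{equation}
The periodic factors are
\[
c_{\la,q}(x)=\sum_{a\in U_q}e\Big(\frac{a(Q(x)-\la)}q\Big),\qquad
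\nu_{\la,W}(x)=\sum_{q\mid W}c_{\la,q}(x)=W\,\1_{Q(x)\equiv\la\ (\mathrm{mod}\ W)}.
\]

For Step 1 we need Birch's Weyl inequality. Let $\MM(Y)$ be the set of $\theta\in\T$ such that $\operatorname{dist}(q\theta,\Z)\le Y/\la$ for some integer $1\le q\le Y$. These sets increase to $\T$ with $Y$, and $|\MM(Y)|\le2Y^2/\la$.

\begin{thmb}
If $\eps>0$, $Y\ge1$ and $\theta\notin\MM(Y)$, then uniformly in $\xi\in\T^n$,
\[
\Big|R^{-n}\sum_{x\in\Z^n}\psi(x/R)\,e(\theta Q(x)+x\cdot\xi)\Big|\lesssim R^\eps Y^{-\kappa}.
\]
\end{thmb}

This is \cite[Lemma 4.3]{Birch}, with a cutoff and a linear phase as in \cite{Magyar}. (The linear phase disappears at the first differencing, and Fourier inversion of $\psi$ reduces the smooth cutoff to a box. For $Y\ge R^{k-1}$ the statement is vacuous, by Dirichlet's theorem.)

\begin{lemma}\label{approx}
There is a $\delta>0$ such that, whenever $X\ge2$,
\[
\omega_\la=s_\la\sum_{q\le X}c_{\la,q}+E_\la\quad\text{on }\Z^n,\qquad\text{with}\quad\|\widehat{E_\la}\|_{L^\infty}\lesssim X^{-\delta}.
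\]
\end{lemma}

\begin{proof}
On $\T$ define $\chi(\theta)=\sum_{q\le X}\sum_{a\in U_q}\zeta(\la(\theta-a/q)/X)$, with $\theta-a/q$ taken in $[-\frac12,\frac12)$. The summands have disjoint supports because $4X/\la<X^{-2}$. Thus $0\le\chi\le1$, and $\chi=1$ on $\MM(X)$. Insert $1=\chi+(1-\chi)$ into
\[
\omega_\la(x)=\la R^{-n}\psi(x/R)\int_\T e\big(\theta(Q(x)-\la)\big)\,d\theta.
\]
The substitution $\theta=a/q+tX/\la$ shows that $\chi$ contributes exactly $s_\la\sum_{q\le X}c_{\la,q}$. For the contribution $E_\la$ of $1-\chi$, apply Theorem B on each set $\MM(2^{j+1}X)\setminus\MM(2^jX)$:
\[
|\widehat{E_\la}(\xi)|\lesssim\la\sum_{j\ge0}|\MM(2^{j+1}X)|\,R^\eps(2^jX)^{-\kappa}\lesssim R^\eps X^{2-\kappa}.
\]
As $\kappa>2$, it remains to take $\eps$ small.
\end{proof}

For periodic $g$ define
\[
\CC_qg=\sup_{\la\in\Z}|c_{\la,q}\star g|,\qquad \NN_Wg=\sup_{\la\in\Z}|\nu_{\la,W}\star g|.
\]
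We have $\CC_qg\le\sum_{a\in U_q}|e(aQ/q)\star g|$, and the Fourier coefficients of $e(aQ/q)$ are the numbers $F_q(a,\bfa)$. The triangle inequality and Parseval's identity therefore give
\begin{equation}\label{trivial}
\|\CC_qg\|_1\le q\|g\|_1,\qquad\|\CC_qg\|_2\lesssim q^{1-\beta}\|g\|_2.
\end{equation}
Steps 2 and 3 are the following propositions.

\begin{prop}\label{local}
If $1<p<2$ and $p'<2\beta-1$, then $\|\NN_Wg\|_p\lesssim\|g\|_p$ for all $W\in\N$ and all $W$-periodic $g$.
\end{prop}

\begin{prop}\label{transfer}
Let $1<p<\infty$ and $W\in\N$. Let $h_\la$, $\la\in\LL_W$, be $W$-periodic functions such that $\|\sup_\la|h_\la\star g|\|_p\le B\|g\|_p$ for all $W$-periodic $g$. Then
\[
\Big\|\sup_{\la\in\LL_W}|(s_\la h_\la)*f|\Big\|_{\ell^p}\lesssim B\|f\|_{\ell^p}.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\frac{2\alpha_Q-2}{2\alpha_Q-3}<p<2$, and choose $\beta$ with $p>1+\frac1{2\beta-3}$, that is, $p'<2\beta-2$. Let $f$ be the indicator function of a finite set $H$. Take an integer $N\ge2$ and put $W=N!$.

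For $\la\in\LL_W$, the terms of Lemma~\ref{approx} with $q\mid W$ add up to $s_\la\nu_{\la,W}$, and all the others have $N<q\le X$. Hence
\[
A_*f\lesssim\sup_{\la\in\LL\setminus\LL_W}A_\la f
+\sup_{\la\in\LL_W}|(s_\la\nu_{\la,W})*f|
+\Big[\sum_{q>N}\sup_{\la\in\LL_q}|(s_\la c_{\la,q})*f|+\sum_{\la\in\LL_W}|E_\la*f|\Big].
\]
By lacunarity, $\LL\setminus\LL_W$ has $O(\log W)$ elements, so the first operator has norm $O(N\log N)$ on $\ell^1$. The second has norm $O(1)$ on $\ell^p$, by Propositions~\ref{local} and~\ref{transfer}. By \eqref{trivial}, Proposition~\ref{transfer} and Lemma~\ref{approx}, the norm of the third on $\ell^2$ is
\[
\lesssim\sum_{q>N}q^{1-\beta}+(N!)^{-\delta}\lesssim N^{2-\beta}.
\]
Chebyshev's inequality now gives, for $0<t<1$,
\begin{equation}\label{level}
\#\{A_*f>t\}\lesssim\Big(\frac{N\log N}t+\frac1{t^p}+\frac{N^{4-2\beta}}{t^2}\Big)\#H.
\end{equation}
Take $N=\lceil t^{-1/(2\beta-3)}\rceil$. The first and last terms are then $O(t^{-1-1/(2\beta-3)}\log(2/t))$, which is $O(t^{-p})$. Since $A_*f\le1$, this shows that $A_*$ is of restricted weak type $(p,p)$. Marcinkiewicz interpolation with $\ell^\infty$ gives boundedness for all larger exponents, and $p$ can be taken arbitrarily close to $\frac{2\alpha_Q-2}{2\alpha_Q-3}$.
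\end{proof}

\section{Bounding the periodic factor prime by prime}\label{sec:local}

The operator $\NN_W$ factors over the primes dividing $W$. We cannot afford to lose a constant at each prime, so we show that each factor has norm at most $1$ plus a summable error.

\begin{proof}[Proof of Proposition~\ref{local}]
Let $B(W)$ be the norm of $\NN_W$ on $L^p(Z_W^n)$. If $V$ and $W$ are coprime, then $Z_{VW}^n=Z_V^n\times Z_W^n$ and $\nu_{\la,VW}=\nu_{\la,V}\otimes\nu_{\la,W}$. The kernels are nonnegative, so $\NN_{VW}g\le\NN_V(\NN_Wg)$, each operator acting in its own variable. By Fubini's theorem, $B(VW)\le B(V)B(W)$. It is therefore enough to prove that
\begin{equation}\label{euler}
B(\p^J)\le1+O\big(\p^{1-\beta}+\p^{p'-2\beta}\big)
\end{equation}
uniformly in $\p$ and $J$. Indeed both exponents are less than $-1$, so the product of the right sides over all primes converges.

Put $Dg=\sum_{j=1}^J\CC_{\p^j}g$. Since $c_{\la,1}=1$, we have $\NN_{\p^J}g\le\E g+Dg$ for $g\ge0$. Linearizing the supremum and interpolating \eqref{trivial} gives $\|\CC_qg\|_p\lesssim q^{1-2\beta/p'}\|g\|_p$. Summing geometric series, we get
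\[
\|Dg\|_2\lesssim\p^{1-\beta}\|g\|_2,\qquad\|Dg\|_p\le\eta\|g\|_p\quad\text{with }\eta\lesssim\p^{1-2\beta/p'}.
\]
Let $g\ge0$ and $\|g\|_p=1$. Define the constant $K$ by $K^{p-1}=2p$, and split $g$ into $g_0=g\1_{g\le K}$ and $g_1=g\1_{g>K}$. Then
\begin{align*}
\E g_0&\le\tfrac1{p'}+\tfrac1p\|g_0\|_p^p,&
\|Dg_0\|_p&\le\|Dg_0\|_2\lesssim K\p^{1-\beta},\\
\E g_1&\le\tfrac1{2p}\|g_1\|_p^p,&
\|Dg_1\|_p&\le\eta\|g_1\|_p\le\tfrac1{2p}\|g_1\|_p^p+O(\eta^{p'}).
\end{align*}
The bounds for $\E g_0$ and $\eta\|g_1\|_p$ are Young's inequality for products, and the bound for $\E g_1$ holds because $g_1\le K^{1-p}g_1^p$. Add the four estimates. As $\|g_0\|_p^p+\|g_1\|_p^p=1$, the main terms sum to $\frac1{p'}+\frac1p=1$, and \eqref{euler} follows.
\end{proof}

\begin{rem}
Some restriction on $p$ is necessary. For $g=\1_{W\Z^n}$ we have $\NN_Wg\equiv W^{1-n}$ and $\|g\|_p=W^{-n/p}$, so no uniform bound holds when $p<\frac n{n-1}$. The same test applies to Proposition 2 in the first arXiv version of \cite{CH}, which asserts a bound uniform in the modulus for all $p>1$. That statement needs a restriction on $p$ if $\LL$ meets every residue class infinitely often.
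\end{rem}

\section{From periodic to discrete estimates}\label{sec:transfer}

We need one estimate on $\R^n$, which is proved in the next section.

\begin{lemma}\label{euclid}
We have $\|s_\la\|_{L^1(\R^n)}\lesssim1$, and the operator $T_*G=\sup_{\la\in\LL}|s_\la|*|G|$ is bounded on $L^p(\R^n)$ for every $p>1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{transfer} assuming Lemma~\ref{euclid}]
Tile $\R^n$ by the cubes $I=Wv+[0,W)^n$, $v\in\Z^n$. Let $f_I$ be the $W$-periodic function which agrees with $f$ on $I\cap\Z^n$. For $b\in Z_W^n$, let $G_b$ be the function on $\R^n$ whose value on $I$ is $\sup_\la|h_\la\star f_I(b)|$. By hypothesis,
\begin{equation}\label{Gb}
W^{-n}\sum_b\|G_b\|_{L^p(\R^n)}^p\le B^p\sum_IW^n\|f_I\|_p^p=B^p\|f\|_{\ell^p}^p.
\end{equation}
Testing the hypothesis on $g=W^n\1_{W\Z^n}$ gives the crude bound $|h_\la|\le W^{n/p}\|h_\la\|_p\le BW^n$.

Let $\la\in\LL_W$, let $x\equiv b\pmod W$, and let $z$ be any point of the cube containing $x$. By \eqref{smooth}, for $y\in I$,
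\[
s_\la(x-y)=W^{-n}\int_Is_\la(z-w)\,dw+O\big(WX^2R^{-n-1}\1_{|x-y|\lesssim R}\big).
\]
Multiply by $h_\la(x-y)f(y)$ and sum over $y\in\Z^n$. Writing $f^*$ for the Hardy--Littlewood maximal function on $\Z^n$, we obtain
\[
(s_\la h_\la)*f(x)=\sum_I(h_\la\star f_I)(b)\int_Is_\la(z-w)\,dw+O\big(BW^{n+1}X^2R^{-1}f^*(x)\big).
\]
Since $W^{n+1}X^2\le X^{n+3}\le R$, it follows that
\[
\sup_{\la\in\LL_W}|(s_\la h_\la)*f(x)|\lesssim T_*G_b(z)+Bf^*(x).
\]
Take $p$-th powers, average over $z$, and sum over $x$. The right side contributes at most a constant times
\[
W^{-n}\sum_b\|T_*G_b\|_{L^p(\R^n)}^p+B^p\|f^*\|_{\ell^p}^p,
\]
which is $O(B^p\|f\|_{\ell^p}^p)$ by Lemma~\ref{euclid} and \eqref{Gb}.
\end{proof}

\section{The Euclidean estimate}\label{sec:euclid}

Lemma~\ref{euclid} is a consequence of two classical facts.
\begin{enumerate}
\item[(a)] Let $\sigma$ be a measure with smooth, compactly supported density on a real-analytic hypersurface, no open piece of which lies in an affine hyperplane. Then $|\widetilde\sigma(\xi)|\lesssim|\xi|^{-\gamma}$ for some $0<\gamma\le1$ \cite[Chapter VIII, \S3.2]{Stein}.
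\item[(b)] Let $(R_l)$ be lacunary and $\gamma>0$. Let $\mu_l$ be probability measures on $\R^n$ such that $|\widetilde{\mu_l}(\xi)-1|\lesssim|R_l\xi|^\gamma$ and $|\widetilde{\mu_l}(\xi)|\lesssim|R_l\xi|^{-\gamma}$. Then $G\mapsto\sup_l|\mu_l*G|$ is bounded on $L^p(\R^n)$ for all $p>1$ \cite[Theorem A]{DR}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{euclid}]
By Euler's identity, $\Sigma=\{Q=1\}$ is a nonsingular real-analytic hypersurface. If an open piece of it lay in a hyperplane, then $Q$ would equal $1$ on that whole hyperplane. By homogeneity $Q$ would be the $k$-th power of a linear form, and so $\mathcal B(Q)=1$. Thus (a) applies to $\Sigma$.

Choose a probability measure $\sigma$ on $\Sigma$ as in (a), with positive density on the compact set $\{x/Q(x)^{1/k}:x\in\operatorname{supp}\psi\}$. Let $\sigma_t$ be its image under $y\mapsto ty$. The polar coordinates $x=Ru^{1/k}y$, with $y\in\Sigma$, give the inequality of measures
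\[
|s_\la(x)|\,dx\lesssim\int_{1/2}^2X|\phi(X(u-1))|\,\sigma_{Ru^{1/k}}\,du.
\]
The right side is at most $\|\phi\|_{L^1}\mu_\la$, where the probability measure $\mu_\la$ is an average of measures $\sigma_t$ with $R/2\le t\le2R$. This proves the $L^1$ bound. By (a), $|\widetilde{\mu_\la}(\xi)|\lesssim|R\xi|^{-\gamma}$. Since $\mu_\la$ is supported in $|x|\lesssim R$, also $|\widetilde{\mu_\la}(\xi)-1|\lesssim|R\xi|^\gamma$. Now apply (b).
\end{proof}

The proof of Theorem~\ref{main} is complete.

\section{Proof of Theorem~\ref{wider}}

Fix $\frac{2\alpha_Q-1}{2\alpha_Q-2}<p<2$. Choose $\beta$ with $p'<2\beta-1$, which is equivalent to $2(\beta-1)(p-1)>1$. We improve the treatment of the small scales in \eqref{level} by subtracting a main term before counting them. As in \cite{Hughes,CH}, the errors are estimated one scale at a time by interpolation.

\begin{lemma}\label{block}
For an integer $M\ge2$ let $\JJ_M=\{\la\in\LL:M!\le X<(2M)!\}$. Then $\|\sup_{\la\in\JJ_M}|A_\la f|\|_{\ell^p}\lesssim\|f\|_{\ell^p}$, uniformly in $M$.
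\end{lemma}

\begin{proof}
Let $W=M!$, and let $V$ be a common multiple of all positive integers up to $(2M)!$. For $\la\in\JJ_M$ put
\[
\rho_\la=\nu_{\la,V}\star(W^n\1_{W\Z^n}),\qquad E'_\la=\omega_\la-s_\la\rho_\la.
\]
The function $\rho_\la$ is nonnegative and $W$-periodic, and $\rho_\la\star g=\nu_{\la,V}\star g$ for $W$-periodic $g$. So Propositions~\ref{local} and~\ref{transfer} bound $\sup_{\la\in\JJ_M}|(s_\la\rho_\la)*f|$ on $\ell^p$. We claim that
\begin{equation}\label{claim}
\|\widehat{E'_\la}\|_{L^\infty}\lesssim M^{1-\beta},\qquad\|E'_\la\|_{\ell^1}\lesssim1.
\end{equation}
The lemma follows from this, since $\#\JJ_M\lesssim M\log M$ and interpolation gives
\[
\sum_{\la\in\JJ_M}\|E'_\la*f\|_{\ell^p}^p\lesssim(M\log M)\,M^{-2(\beta-1)(p-1)}\|f\|_{\ell^p}^p\lesssim\|f\|_{\ell^p}^p.
\]

To prove \eqref{claim}, we first record two properties of $s_\la$. With the cubes $I$ of Section~\ref{sec:transfer}, \eqref{smooth} and Lemma~\ref{euclid} give $\sum_IW^n\sup_I|s_\la|\lesssim1+WX^2/R\lesssim1$. Hence
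\begin{equation}\label{mass}
\|s_\la\|_{\ell^1}\lesssim1,\qquad\|s_\la\rho_\la\|_{\ell^1}\lesssim\E\rho_\la=\sum_{q\mid V}\E c_{\la,q}\lesssim\sum_{q\ge1}q^{1-\beta}\lesssim1.
\end{equation}
Next, \eqref{smooth} and summation by parts give $|\widehat{s_\la}(\xi)|\lesssim X^2/(R\operatorname{dist}(\xi,\Z^n))$. There are at most $X^{n+1}$ points $\tau\in\T^n$ of order at most $X$, and they are $X^{-2}$-separated. So all but at most one of them lie at distance at least $X^{-2}/2$ from $-\xi$, and
\begin{equation}\label{overlap}
\sum_\tau|\widehat{s_\la}(\xi+\tau)|\lesssim1+X^{n+5}/R\lesssim1.
\end{equation}

Now expand $\sum_{q\le X}c_{\la,q}(x)-\rho_\la(x)=\sum_\tau b_\tau e(\tau\cdot x)$. Only points of order at most $X$ occur, because $W\le X$. Let $\tau$ have order $d$. The coefficient of $c_{\la,q}$ at $\tau$ is $O(q^{1-\beta})$, and it vanishes unless $d\mid q$.
\begin{itemize}
\item If $d\mid W$, then $\rho_\la$ has the same coefficient at $\tau$ as $\sum_{q\mid V}c_{\la,q}$. The terms with $q\le X$ cancel, so $|b_\tau|\lesssim\sum_{q>X}q^{1-\beta}\lesssim(M!)^{2-\beta}\lesssim M^{1-\beta}$.
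\item If $d\nmid W$, then $d>M$ and the coefficient of $\rho_\la$ is zero. So $|b_\tau|\lesssim\sum_{j\ge1}(jd)^{1-\beta}\lesssim M^{1-\beta}$.
\end{itemize}
Lemma~\ref{approx} and \eqref{overlap} now give $|\widehat{E'_\la}|\lesssim(M!)^{-\delta}+M^{1-\beta}$, which is the first half of \eqref{claim}. The second half follows from \eqref{mass} and from $\|\omega_\la\|_{\ell^1}=\widehat{\omega_\la}(0)\le\|s_\la\rho_\la\|_{\ell^1}+|\widehat{E'_\la}(0)|\lesssim1$.
\end{proof}

The set $\LL\setminus\LL_{N!}$ is covered by the finite set $\LL\setminus\LL_2$ and the $O(\log N)$ blocks $\JJ_M$ with $M=2,4,8,\dots$ less than $N$. By Lemma~\ref{block}, the argument for \eqref{level} now yields
\[
\#\{A_*\1_H>t\}\lesssim\Big(\frac{(\log N)^p}{t^p}+\frac{N^{4-2\beta}}{t^2}\Big)\#H,\qquad 0<t<1.
\]
With $N=\lceil t^{-1/(\beta-2)}\rceil$ the right side is $O(t^{-p-\eps}\#H)$ for every $\eps>0$. Marcinkiewicz interpolation proves Theorem~\ref{wider}.

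\section{Counterexamples from many primes}

We modify Zienkiewicz's construction, choosing the levels by pigeonholing as in \cite{CH}. The change is that our test function involves many primes at once.

\begin{proof}[Proof of Theorem~\ref{lower}]
By interpolation with $\ell^\infty$, it is enough to treat $p=\frac{n-1}{n-2}$. Let $\Gamma$ consist of the large integers congruent to $b$ modulo $m$. Fix $\eps>0$ with $(2\eps)^p<\eps/k$. Discard the finitely many primes which divide $m$, divide every coefficient of $Q$, or satisfy $\eps\p^{n-2}<1$. Let $W$ be the product of the first $J$ remaining primes, and set
\[
g_J=\prod_{\p\mid W}\big(1+\eps\p^{n-2}\1_{\p\Z^n}\big).
\]
Since $g_J\ge1$ and $p(n-2)-n=-1$, the Chinese remainder theorem gives
\[
\|g_J\|_p\le\E g_J^p\le\prod_{\p\mid W}\Big(1+\frac{(2\eps)^p}\p\Big).
\]

Fix $x\in Z_W^n$, and let $\bar g_J(x)$ be the mean of $g_J(x-y)$ over those $y\in Z_W^n$ with $Q(y)\equiv Q(x)\pmod W$. Modulo each $\p\mid W$ this congruence has at most $k\p^{n-1}$ solutions, and one of them is $y=x$. Therefore
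\[
\bar g_J(x)\ge\prod_{\p\mid W}\Big(1+\frac\eps{k\p}\Big).
\]

Let $\Psi(u)=\psi(u/Q(u)^{1/k})\1_{1\le Q(u)<2}$, a compactly supported Riemann integrable function. For large $\Lambda$, summing over $\la\in\Gamma\cap[\Lambda,2\Lambda)$ with $\la\equiv Q(x)\pmod W$ gives
\[
\sum_\la r(\la)A_\la g_J(x)=\sum_{y\in\Z^n}\Psi(y/\Lambda^{1/k})\,\1_{Q(y)\equiv b\ (m)}\,\1_{Q(y)\equiv Q(x)\ (W)}\,g_J(x-y).
\]
The same identity holds with $1$ in place of $g_J$. Since $r(\la)>0$ on $\Gamma$, we have $\int\Psi>0$ and the congruence modulo $m$ is soluble. Evaluating Riemann sums in each residue class modulo $mW$, we find that
\[
\frac{\sum_\la r(\la)A_\la g_J(x)}{\sum_\la r(\la)}\longrightarrow\bar g_J(x)\qquad(\Lambda\to\infty).
\]
So there are arbitrarily large $\la\in\Gamma$ with $A_\la g_J(x)\ge\frac12\bar g_J(x)$.

List the countably many pairs $(J,x)$. For each in turn choose such a $\la$, more than twice the previous one. This defines a lacunary sequence $\LL\subseteq\Gamma$. For fixed $J$ only finitely many of these levels are involved, so testing on the restrictions of $g_J$ to large cubes gives
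\[
\|A_{\LL,*}\|_{\ell^p\to\ell^p}\ge\frac{\min_x\bar g_J(x)}{2\|g_J\|_p}\ge\frac12\prod_{\p\mid W}\frac{1+\eps/(k\p)}{1+(2\eps)^p/\p}.
\]
The product tends to infinity with $J$, because $\eps/k>(2\eps)^p$ and $\sum_\p1/\p=\infty$.
\end{proof}

\end{document}
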